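# UNIFORM SHADOWING OF WAVE FRONTS AND THEIR COLLISIONS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We study formal multi-front solutions of the parabolic system

$$\epsilon u_t=-(-\epsilon^2\partial_x^2)^mDu+f(u,\epsilon u_x,\dots,x,t,\epsilon).$$

For second order systems, Lin's *Spatial Shadowing Lemma* finds an exact solution near a formal one when the errors are $O(\epsilon^{j_0})$, and it loses a factor $\epsilon^{-J_2}$. Neither exponent is explicit. We prove that both exponents are zero if the exact solution is read in slightly deformed coordinates. In the original coordinates the residual error loses exactly one power of $\epsilon$, while the matching and initial errors lose none. The fronts need not be periodic or settle down, and they may collide. Besides spectral stability of the layers, we require bounded solvability of the linearized equations of front motion. Without collisions this condition is also necessary.

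## 1. INTRODUCTION

Matched expansions describe a solution of a singularly perturbed parabolic system as a set of sharp fronts separating slowly varying states. Such a description satisfies the equation only approximately, and it jumps where two layers are joined. We ask how small these errors must be for an exact solution to stay nearby for all time, and how near that solution is.

The system is

$$\epsilon u_t=-(-\epsilon^2\partial_x^2)^mDu+f(u,\epsilon u_x,\dots,(\epsilon\partial_x)^ku,x,t,\epsilon),\quad u\in\mathbb R^n,\ x\in\mathbb R,\ t\in I. \tag{1.1}$$

Here $k\le 2m-1$, the eigenvalues of the constant matrix $D$ have positive real parts, and $I$ is $[0,\infty)$ or $[0,t_*]$. The function $f$ is smooth. Each of its derivatives is bounded while the first $k+1$ arguments are bounded.

Lin [11] treated $m=1$, $D$ the identity and $f=f(u,x,\epsilon)$, with periodically arranged fronts that converge to stable positions. He showed that errors $O(\epsilon^{j_2})$, $j_2\ge j_0$, give an exact solution within $O(\epsilon^{j_2-J_2})$. His proof accumulates estimates over many short time intervals and produces unspecified exponents $j_0,J_2>3$. For higher order systems he obtained a result on time intervals of length $O(\epsilon)$ [12], and he suggested that the global one should extend.

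Comparison arguments apply to scalar second order equations [6]; see [2] for a recent phase reduction in periodic media. For systems, reductions to the positions of well separated structures are given in [4, 20], and an abstract theory of approximately invariant manifolds in [1]. The stages before and after a collision in a homogeneous medium are analyzed in [16, 18, 13]. We know of no earlier global shadowing result for (1.1) with constants independent of $\epsilon$, or one that passes through collisions without a comparison principle.

We obtain the following.

1. Errors $E$ below a threshold *independent of $\epsilon$* give an exact solution within $CE$, after a deformation of $(x,t)$ of size $CE$.
2. Without the deformation, the loss is $\epsilon^{-1}$ on the residual, which is optimal. There is no loss on the matching and initial errors.
3. The order of the system is arbitrary and $f$ may depend on $t$. Periodicity and limits as $t\to\infty$ are not needed, and front positions may be unstable.
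4. Fronts may annihilate, merge or rebound, provided the collisions occur at separated times.
5. Without collisions, our condition on the front motion is necessary and sufficient.

Our norms are uniformly local versions of Lin's. His also record convergence to a stationary solution, which we recover in Theorem 7.1.

The proof treats the deformation as an unknown. A small displacement of a front then has small norm, even if it is many times the width of the front. A feedback term removes the critical eigenvalue of each layer, and the deformation absorbs this term through an ordinary differential equation. Collisions are crossed with a time weight that drops quickly and recovers slowly.

Deforming the independent variable is familiar from modulation theory [3], and phase feedback is used for stochastic waves [8]. The final iteration is that of Graves [7]. Item 5 is analogous to the theorem that Lipschitz shadowing implies structural stability [14].

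The main lemma is stated and proved in §2, using results from §§3–5. Optimality is shown in §6, and applications are given in §7.

## 2. MAIN RESULT

In the variables $\xi=x/\epsilon$, $\tau=t/\epsilon$, write (1.1) as $u_\tau=F[u]$. Let $F'[u]=\sum_jF_j[u]\partial_\xi^j$ be the linearization. Let $F_x,F_t$ be the derivatives in the explicit arguments $x,t$, and let $F_0$ be $F$ at $\epsilon=0$.

Take $r=2$ if $k\le m-1$, and fix $r>2m+1$ otherwise. A *cell* is a rectangle $Q=(\xi_0-1,\xi_0+1)\times(\tau_0-1,\tau_0)$ in the domain. For a positive weight $\nu$, put

$$|v|_{X,\nu}=\sup_Q\,(\sup_Q\nu)\,\|v\|_{W_r^{2m,1}(Q)},\qquad |g|_{Y,\nu}=\sup_Q\,(\sup_Q\nu)\,\|g\|_{L^r(Q)}.$$

The norm $|\cdot|_{X_0,\nu}$ for initial data is defined likewise from $W_r^{2m-2m/r}$. We omit $\nu$ when $\nu=1$. For piecewise smooth functions we add the norms of the pieces.

Fix $K\ge1$ and $d,\sigma\in(0,1]$. The fronts form a *network* $\mathcal N$. Its *edges* are graphs $x=\eta^\ell(t)$ over closed intervals $I^\ell$. Its *vertices* $(x_j,t_j)$, $t_1<t_2<\cdots$, are the collisions. There may be infinitely many of each, or no vertex at all. The network may depend on $\epsilon$.

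**H 1.** $|\dot\eta^\ell|\le K$. Each edge ends at vertices or at the ends of $I$, and edges meet only at common end vertices. The $t_j$ are at least $d$ apart, and at least $d$ from the ends of $I$. Two points of $\mathcal N$ at distance $s\le d$ are joined in $\mathcal N$ by a path of length at most $Ks$.

Let $b^\ell(t)$ be the minimum of $d$ and $|t-t_j|/K$ over the vertices of the $\ell$th edge. By H1, the point $(\eta^\ell(t),t)$ is at distance at least $b^\ell(t)$ from the other edges. Hence the *tubes* $|x-\eta^\ell(t)|\le b^\ell(t)/4$ meet only at vertices. The *inner tubes* are $|x-\eta^\ell(t)|\le b^\ell(t)/8$.

**H 2.** Off $\mathcal N$ there is a smooth function $p(x,t)$, bounded with its derivatives. Regarded as a constant in $\xi$, it satisfies $F_0[p]=0$, and the $L^2$ spectrum of $F_0'[p]$ lies in $\operatorname{Re}\lambda\le-\sigma$.

**H 3.** For $t\in I^\ell$ and $|x-\eta^\ell(t)|\le d$ there are smooth speeds $V^\ell(x,t)$ and profiles $q^\ell(\zeta;x,t)$ with

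$$F_0[q^\ell]+V^\ell q^\ell_\zeta=0. \tag{2.1}$$

The limits $p^\ell_\pm(x,t)$ at $\zeta=\pm\infty$ have the properties in H2 and equal $p$ on the two sides of the tube. The operator $L^\ell=F_0'[q^\ell]+V^\ell\partial_\zeta$ on $L^2$ has an algebraically simple eigenvalue $0$, and its other spectrum lies in $\operatorname{Re}\lambda\le-\sigma$. Let $\psi^\ell$ be the adjoint eigenfunction with $\langle\psi^\ell,q^\ell_\zeta\rangle=1$. Uniformly in $\ell$, and with all derivatives, $V^\ell$ is bounded, and $q^\ell-p_\pm^\ell$ and $\psi^\ell$ are $O(e^{-\sigma|\zeta|})$ as $\zeta\to\pm\infty$.

The fronts should move by $\dot\eta=V(\eta,t)$. Displacing positions by $\alpha$ and times by $\beta$ gives the linearized equations

$$\dot\alpha^\ell-V^\ell\dot\beta-V^\ell_x\alpha^\ell-V^\ell_t\beta=h^\ell,\qquad t\in I^\ell, \tag{2.2}$$

with coefficients evaluated at $(\eta^\ell(t),t)$.

**H 4.** If $\sup_\ell|h^\ell|_\infty\le1$, then (2.2) has a solution with $|\alpha^\ell|_{W^{1,\infty}},|\beta|_{W^{1,\infty}}\le K$. The $\alpha^\ell$ agree at each vertex. The function $\beta$ vanishes at the ends of $I$, and identically if there is no vertex.

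We write **H4⁺** if one can also require $\alpha^\ell(0)=0$ for all edges present at $t=0$. Simple criteria are given in §§6–7. A constant is *structural* if it depends only on (1.1), $r,K,d,\sigma$ and the bounds in H2 and H3.

Let $\chi$ be a smooth cutoff, equal to $1$ on $[-\frac18,\frac18]$ and supported in $[-\frac14,\frac14]$. Put $\chi^\ell=\chi((x-\eta^\ell)/b^\ell)$ and $\zeta^\ell=(x-\eta^\ell)/\epsilon$. The *reference function* of the network is

$$\bar w=\bar w[\eta]=\sum_\ell\chi^\ell q^\ell(\zeta^\ell;x,t)+\Big(1-\sum_\ell\chi^\ell\Big)p(x,t). \tag{2.3}$$

By (2.1), its residual is $O(\epsilon)$ outside the tubes. In the $\ell$th tube, where $b^\ell\ge\epsilon$, it is

$$O\big(\epsilon+|\dot\eta^\ell-V^\ell(\eta^\ell,t)|+e^{-\sigma b^\ell/8\epsilon}\big). \tag{2.4}$$

A *formal approximation* $w$ is locally $W_r^{2m,1}$ on each side of a family, possibly empty, of curves $\Gamma^i:x=y^i(t)$, $t\in I$. We require $|\dot y^i|\le K$ and $y^{i+1}-y^i\ge\epsilon$. Its residual is $g=w_\tau-F[w]$.

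Let $\delta^i_j$ be the jump of $\partial_\xi^jw$ across $\Gamma^i$, $0\le j<2m$. Let $|\delta|_\nu$ be the weighted supremum of the $W_r^{1-(j+1/r)/2m}$ norms of the $\delta_j^i$ over unit $\tau$-intervals. For $m=1$, $r=2$, this is the space $H^{0.75}\times H^{0.25}$ of [11].

The sets $|t-t_j|<T\epsilon$ are called *windows*. We say that $w$ is of *class* $(\mu,T)$ if

$$|w|_X\le K,\qquad |\dot\eta^\ell-V^\ell(\eta^\ell,t)|\le\mu,\qquad \|w-\bar w\|_{W_r^{2m,1}(Q)}\le\mu,$$

the last bound for all cells $Q$ that miss the windows. Inside a window the shape of $w$ is unrestricted. Without vertices we speak of class $\mu$, and we take $K\ge|\bar w|_X+1$.

A *deformation* is $\varphi=(\alpha(x,t),\beta(t))$ with $\beta=0$ at the ends of $I$. We set $\Phi=\mathrm{id}+\varphi$ and

$$|\varphi|_{Z,\nu}=|\alpha|_\infty+|\beta|_{W^{1,\infty}}+\sup\,\nu\Big(|\alpha_t|+\sum_{j=1}^{2m}\epsilon^{j-1}|\partial_x^j\alpha|\Big).$$

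Finally, given $u_0\in X_0$ and $\kappa>0$, define

$$\omega=\frac{e^{-\kappa\operatorname{dist}((x,t),\mathcal N)/\epsilon}}{1+\epsilon^{-1}e^{-\kappa t/\epsilon}},\qquad E_\nu=|g|_{Y,\nu}+|\delta|_\nu+|u_0-w(0)|_{X_0,\nu},\qquad E=E_1.$$

Note that $E_\omega\le E$.

**Uniform Spatial Shadowing Lemma.** *There are structural constants $\kappa,\mu_0>0$, and for each $T\ge1/\mu_0$ constants $\epsilon_0,E_0,C>0$ depending only on $T$ and structural constants, with the following property. Assume H1–H4. Let $\epsilon<\epsilon_0$, let $w$ be of class $(\mu_0,T)$, and let $E\le E_0$. Then there are a solution $u\in X$ of (1.1) and a deformation $\varphi$ such that*

$$|u\circ\Phi-w|_X+|\varphi|_Z\le CE,\qquad |\varphi|_\infty\le CE_\omega. \tag{2.5}$$

*On the cells in $\tau\ge1$,*

$$|u-w|_X\le C(E+\epsilon^{-1}E_\omega). \tag{2.6}$$

*Under H4⁺, $u$ is the unique solution in $X$ with $u(0)=u_0$, and (2.6) holds on all cells. If there is no vertex, then $\beta=0$.*

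**Remark.** Suppose H4⁺ holds and the $\Gamma^i$ are at distance at least $\kappa^{-1}\epsilon|\log\epsilon|$ from $\mathcal N$, as in matched expansions. Then $\omega\le C\epsilon$ near the $\Gamma^i$ and near $t=0$, so (2.6) gives

$$|u-w|_X\le C\big(\epsilon^{-1}|g|_Y+|\delta|+|u_0-w(0)|_{X_0}\big). \tag{2.7}$$

Under H4 alone the initial data are not prescribed. The last term of $E_\nu$ may then be dropped, by taking $u_0=\tilde w(0)$ below.

*Proof of the lemma.* We use Lemma 3.2, estimate (4.3) and Theorem 5.2. Let $\nu\in\{1,\omega\}$.

Lemma 3.2 replaces $w$ by a function $\tilde w$ without jumps, whose errors are at most $CE_\nu$. For small $E_0$, it is of class $(2\mu_0,T)$ with $K+1$ in place of $K$. Take $\mu_0=\mu_1/2$, where $\mu_1$ comes from Theorem 5.2 for this constant.

By §4, $u=(\tilde w+v)\circ\Phi^{-1}$ solves (1.1) if $\mathbf v=(v,\varphi)$ solves $\mathcal G(\mathbf v)=0$. Here $\mathcal G(0)$ is the residual of $\tilde w$, and $\mathcal L=\mathcal G'(0)$. Put $\|\mathbf v\|_\nu=|v|_{X,\nu}+|\varphi|_{Z,\nu}$.

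Starting from $\mathbf v_0=0$, use Theorem 5.2 to solve

$$\mathcal L(\mathbf v_{i+1}-\mathbf v_i)=-\mathcal G(\mathbf v_i),$$

with $z_0=u_0-\tilde w(0)$ for $i=0$ and $z_0=0$ afterwards. Then $\|\mathbf v_1\|_\nu\le CE_\nu$, and (4.3) gives

$$\|\mathbf v_{i+1}-\mathbf v_i\|_\nu\le C(\|\mathbf v_i\|_1+\|\mathbf v_{i-1}\|_1)\,\|\mathbf v_i-\mathbf v_{i-1}\|_\nu .$$

For small $E_0$, induction shows that the increments are at least halved at each step in both norms. The limit satisfies $\mathcal G(\mathbf v)=0$ and $\|\mathbf v\|_\nu\le CE_\nu$. This proves (2.5). Under H4⁺ we have $\Phi(x,0)=(x,0)$ and $u(0)=u_0$. Uniqueness follows from Lemma 3.1.

Since $|u|_X\le C$, estimate (2.6) is trivial if $|\varphi|_\infty\ge\epsilon/4$. Otherwise we use parabolic regularity: the $(\xi,\tau)$-derivatives of $u$ are bounded for $\tau\ge1/2$. On cells in $\tau\ge1$ this yields

$$|u\circ\Phi-u|_X\le C(\epsilon^{-1}|\varphi|_\infty+|\varphi|_Z),$$

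and (2.6) follows. Under H4⁺, the difference $u-\tilde w$ solves a linear system with bounded coefficients and data $O(E)$. Lemma 3.1 then covers $\tau\le2$. □

## 3. BASIC LEMMAS

By the choice of $r$, the space $W_r^{2m,1}(Q)$ embeds compactly in the functions whose $\xi$-derivatives up to order $k$ are continuous on $\bar Q$. Put $\|z(\tau)\|_\nu=\sup_\xi\nu|z(\xi,\tau)|$.

The first lemma collects standard facts. Part (1) follows from the kernel bounds for the principal part [5] and the singular Gronwall inequality [9]. Part (2) is the local $L^r$ estimate [17].

**Lemma 3.1.** *Let $\mathcal A=(-1)^{m+1}D\partial_\xi^{2m}+\sum_{j\le k}A_j\partial_\xi^j$ have bounded coefficients. Let $\log\nu$ be $1$-Lipschitz in $(\xi,\tau)$.*

*(1) The Cauchy problem for $z_\tau=\mathcal Az+g$, with bounded continuous data and $g\in Y$, has a unique solution that is bounded on finite time intervals. For $\tau'\le\tau\le\tau'+1$,*

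$$\|z(\tau)\|_\nu\le C(\|z(\tau')\|_\nu+|g|_{Y,\nu}),$$

*where only the values of $g$ between these times are used.*

*(2) Let $Q'$ be the cell $Q$ enlarged by $1/2$ sideways and backwards, within $\tau>0$. Then*

$$\|z\|_{W_r^{2m,1}(Q)}\le C(\|z\|_{L^\infty(Q')}+\|g\|_{L^r(Q')}).$$

*If $Q'$ reaches $\tau=0$, the $W_r^{2m-2m/r}$ norm of $z(0)$ on its base is added on the right.*

**Lemma 3.2.** *There is a function $\tilde w$ without jumps such that $|\tilde w-w|_{X,\nu}\le C|\delta|_\nu$ for $\nu\in\{1,\omega\}$. If $|\delta|\le1$, its residual $\tilde g$ satisfies $|\tilde g|_{Y,\nu}+|u_0-\tilde w(0)|_{X_0,\nu}\le CE_\nu$.*

*Proof.* The substitution $\xi\mapsto\xi-y^i/\epsilon$ straightens $\Gamma^i$ and preserves $W_r^{2m,1}$. The lateral trace map onto the spaces defining $|\delta|$ has a bounded right inverse [17]. Apply it on bounded $\tau$-intervals and use a partition of unity. We get functions $z^i$ with the same jumps as $w$, supported within distance $1/2$ of $\Gamma^i$ in $\xi$. Put $\tilde w=w-\sum z^i$.

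The residual estimate follows from the embedding above. The function $u_0-\tilde w(0)$ belongs to $X_0$. Its norm is bounded by the norms of its pieces, because $2m-(2m+1)/r$ is not an integer. □

Let $\mathfrak L$ be the set of all operators

$$F_0'[p]\qquad\text{and}\qquad L^\ell-q^\ell_\zeta\langle\psi^\ell,\cdot\rangle$$

allowed by H2 and H3, together with their limits. Convergence means uniform convergence of the coefficients and of $q_\zeta$, and $L^1$ convergence of $\psi$.

**Lemma 3.3.** *On the bounded uniformly continuous functions, $\|e^{\tau L}\|\le C_1e^{-\sigma_1\tau}$ for all $L\in\mathfrak L$, with structural $C_1,\sigma_1>0$.*

*Proof.* The set $\mathfrak L$ is compact, by the Arzelà–Ascoli theorem and the exponential tails. The spectral condition in H2 concerns the symbol, so it passes to limits.

Consider a limit of operators $L^\ell$. Its end states satisfy that condition. Hence its spectrum in $\operatorname{Re}\lambda>-\sigma$ consists of isolated eigenvalues of finite multiplicity. They are the same in $L^2$ and in the supremum norm, since generalized eigenfunctions decay exponentially [9, 15]. Such eigenvalues persist under perturbation with their total multiplicity. So the only one is a simple eigenvalue $0$, and subtracting its spectral projection moves it to $-1$.

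Thus each $L\in\mathfrak L$ generates an exponentially stable analytic semigroup, and $\|e^{SL}\|<1/2$ for some $S$. This inequality is open in $L$. A finite cover of $\mathfrak L$ gives the uniform bound. □

**Lemma 3.4.** *Suppose $|\alpha^\ell|_{W^{1,\infty}}\le N$ and the $\alpha^\ell$ agree at the vertices. Then there is $\alpha$ with $|(\alpha,0)|_Z\le CN$ that equals $\alpha^\ell(t)$ in the $\ell$th inner tube whenever $b^\ell(t)\ge8\epsilon$. If all $\alpha^\ell(0)=0$, then $\alpha(\cdot,0)=0$.*

*Proof.* By H1 the $\alpha^\ell$ define a $CN$-Lipschitz function on $\mathcal N$. Extend it to the tubes, constant in $x$. Let $\pi$ be the horizontal projection of a tube onto its edge. For $P=(x,t)$ and $P'=(x',t')$ in different tubes,

$$|\pi P-\pi P'|\le|P-P'|+\tfrac14\big(b^\ell(t)+b^{\ell'}(t')\big)\le|P-P'|+\tfrac12|\pi P-\pi P'|.$$

So the extension is $CN$-Lipschitz. If all $\alpha^\ell(0)=0$, it is bounded by $Nt/d$, and we also assign the value $0$ on $t=0$. Extend to $\mathbb R\times I$ with the same Lipschitz constant, truncate at $\pm N$, and mollify in $x$ with radius $\epsilon$. □

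## 4. CHANGE OF COORDINATES AND LINEARIZATION

In §§4–5, $w$ has no jumps. If $|\varphi|_Z\le1/4$, then $\Phi$ is a bi-Lipschitz homeomorphism of $\mathbb R\times I$. Put $\partial^\alpha=(1+\alpha_x)^{-1}\partial_\xi$ and $U=u\circ\Phi=w+v$. By the chain rule, (1.1) is equivalent to

$$\mathcal G(v,\varphi):=U_\tau-\alpha_t\,\partial^\alpha U-(1+\dot\beta)F^\varphi[U]=0. \tag{4.1}$$

Here $F^\varphi$ is $F$ with $\partial_\xi$ replaced by $\partial^\alpha$, and $(x,t)$ by $(x+\alpha,t+\beta)$. Note that $\partial_\xi^{j-1}\alpha_x=\epsilon^{j-1}\partial_x^j\alpha$, so no negative power of $\epsilon$ occurs.

With $\mathcal A=F'[w]$, the linearization at $0$ is

$$\mathcal L(v,\varphi)=v_\tau-\mathcal Av-\alpha_tw_\xi-\dot\beta F[w]-\alpha F_x[w]-\beta F_t[w]+\mathcal R\alpha, \tag{4.2}$$

where

$$\mathcal R\alpha=\sum_{j=1}^{2m}F_j[w]\sum_{i=0}^{j-1}\partial_\xi^i\big(\alpha_x\,\partial_\xi^{j-i}w\big).$$

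Each term of $\mathcal R\alpha$ contains an $x$-derivative of $\alpha$ and a $\xi$-derivative of $w$.

The expression (4.1) is smooth in the bounded quantities $\partial_\xi^jU$, $j\le k$, and in those appearing in $|\varphi|_Z$. It is affine in the remaining derivatives of $U$, which lie in $L^r(Q)$. Apply Taylor's formula on each cell. For $\nu\in\{1,\omega\}$ and $\|\mathbf v\|_1,\|\mathbf v'\|_1\le1/4$, we obtain

$$|\mathcal G(\mathbf v')-\mathcal G(\mathbf v)-\mathcal L(\mathbf v'-\mathbf v)|_{Y,\nu}\le C(\|\mathbf v\|_1+\|\mathbf v'\|_1)\|\mathbf v'-\mathbf v\|_\nu . \tag{4.3}$$

## 5. CORRECTIONS ON THE WHOLE TIME AXIS

In this section $w$ is of class $(\mu,T)$ and $\nu\in\{1,\omega\}$. Constants $C$ are structural; in particular they do not depend on $T$. We take $\kappa\le\sigma/4$, and note that $\log\nu$ is $2\kappa$-Lipschitz in $(\xi,\tau)$.

Near the time $t_j$ write $s=(t-t_j)/\epsilon$, and call $|s|\le2T$ the *enlarged window*. Outside the enlarged windows, define the feedback

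$$\Pi^\ell z=\int\psi^\ell(\zeta^\ell;\eta^\ell(t),t)\cdot z\,d\xi,\qquad \mathcal Bz=\sum_\ell\chi^\ell q_\zeta^\ell\,\Pi^\ell z.$$

Inside them, set $\Pi^\ell=0$ and $\mathcal B=0$. We first study

$$z_\tau=\mathcal Az-\mathcal Bz+g,\qquad z(0)=z_0. \tag{5.1}$$

By H3, $\mathcal B$ is bounded in $\|\cdot\|_\nu$. By Lemma 3.1, the evolution operator of (5.1) therefore satisfies

$$\|\mathcal U(\tau,\tau')\|_\nu\le C_0e^{M_0(\tau-\tau')}$$

with structural $C_0,M_0\ge1$.

Put $M=M_0+1$. Define a continuous weight $\rho(t)$, equal to $1$ before the first enlarged window, by

$$\rho=e^{-M(s+2T)}\quad(|s|\le2T),\qquad \rho=\min\{1,\ e^{-4MT}(s/2T)^{1/2}\}\quad(s\ge2T).$$

The second formula is used until the next enlarged window. Without vertices, $\rho=1$.

We always assume $2\epsilon Te^{12MT}\le d/4$. Then $\rho$ has returned to $1$ by the time $t_j+d/4$. Also $\rho(t)/\sqrt{t-t_j}$ is nonincreasing on $(t_j,t_j+d/2]$. For $t$ in that interval we deduce

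$$\int_{t_j}^t\rho^{-1}\le\min\{d,\ 2(t-t_j)/\rho(t)\}. \tag{5.2}$$

**Lemma 5.1.** *There is a structural $\kappa>0$ such that, if $\mu,\epsilon,1/T$ are small enough,*

$$|z|_{X,\rho\nu}\le C(|g|_{Y,\rho\nu}+|z_0|_{X_0,\nu}).$$

*Proof.* Choose $S\ge2$ with $C_1C_0e^{M_0}e^{-\sigma_1(S-1)}\le1/8$. We claim that if $\kappa,\mu,\epsilon,1/T$ are small, then

$$\|\mathcal U(\tau+S,\tau)\|_\nu\le1/4 \tag{5.3}$$

whenever $[\tau,\tau+S]$ misses the enlarged windows.

Suppose not. Then there is a sequence of counterexamples along which the four parameters tend to $0$. After translation and normalization, we have homogeneous solutions on $[0,S]$ with

$$|z(\xi,0)|\le e^{2\kappa|\xi|},\qquad |z(0,S)|\ge\tfrac14e^{-2\kappa S}.$$

By Lemma 3.1, a subsequence converges locally uniformly on $1\le\tau\le S$. The limit is bounded and uniformly continuous, and $|z(\cdot,1)|\le C_0e^{M_0}$.

Outside the windows, $b^\ell/\epsilon\ge\min\{d/\epsilon,T/K\}\to\infty$. Along a further subsequence one of two cases occurs.

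- All edges recede to infinity. Then $w$ tends locally to a constant state and $\mathcal Bz\to0$.
- Exactly one edge remains at bounded distance. Then $\zeta^\ell\to\xi-\xi_0-V\tau$, and $w$ tends locally to the travelling front. The feedback converges by dominated convergence.

In either case the limit solves $z_\tau=Lz$, in a suitable moving frame, for some $L\in\mathfrak L$. Lemma 3.3 gives $|z(0,S)|\le1/8$. This contradiction proves (5.3), and we now fix $\kappa$.

Between the enlarged windows $(\log\rho)_\tau\le1/4T$, and inside them $(\log\rho)_\tau=-M$. Hence, for $T\ge S$,

$$\|\mathcal U(\tau,\tau')\|_{\rho\nu}\le Ce^{-(\tau-\tau')/S}$$

within each interval of either kind. Every such interval has length at least $4T$. For large $T$, half of the decay over a complete interval absorbs the factor $C$. Thus for all $\tau\ge\tau'$,

$$\|\mathcal U(\tau,\tau')\|_{\rho\nu}\le C^2e^{-(\tau-\tau')/2S}.$$

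Summing the contributions of $g$ from unit time intervals bounds $\sup_\tau\|z(\tau)\|_{\rho\nu}$. Lemma 3.1(2) gives the stated norm. □

**Theorem 5.2.** *Assume H1–H4. There is a structural $\mu_1>0$ with the following property. Let $T\ge1/\mu_1$, let $\epsilon<\epsilon_0(T)$, and let $w$ be of class $(\mu_1,T)$. For every $g\in Y$ and $z_0\in X_0$, the equation $\mathcal L\mathbf v=g$ has a solution satisfying*

$$\|\mathbf v\|_\nu\le C_T(|g|_{Y,\nu}+|z_0|_{X_0,\nu})$$

*simultaneously for $\nu=1$ and $\nu=\omega$. Under H4⁺, $v(0)=z_0$ and $\alpha(\cdot,0)=0$. Without vertices, $\beta=0$.*

*Proof.* Put $N=|g|_{Y,\rho\nu}+|z_0|_{X_0,\nu}$. We construct an approximate solution. The construction does not depend on $\nu$.

(I) *The deformation.* Let $z$ solve (5.1), and put $h^\ell=-\Pi^\ell z$. On $\mathcal N$ the weight $\nu$ equals a function $\nu_0(t)$, and $\nu\le\nu_0$ everywhere. Lemma 5.1 gives

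$$|h^\ell|\le CN/(\rho\nu_0).$$

So $h^\ell$ can be large, but only just after $t=0$ or just after a collision. We integrate this part separately.

Set $t_0=0$. Let $\vartheta$ be smooth, equal to $1$ on $[0,d/4]$ and to $0$ on $[d/2,\infty)$. Define

$$\hat\alpha^\ell(t)=\vartheta(t-t_j)\int_{t_j}^th^\ell,\qquad t\in I^\ell\cap[t_j,t_j+d/2],\quad j\ge0,$$

and $\hat\alpha^\ell=0$ elsewhere. This function vanishes at $t=0$ and in the enlarged windows.

For $j=0$ we have $\rho=1$, $b^\ell\ge d/2K$ and $\int_0^{d/2}\nu_0^{-1}\le d+1/\kappa$. For $j\ge1$ we have (5.2) and $b^\ell\ge(t-t_j)/K$. Moreover $\nu_0\ge1/2$ for $t\ge d/4$ if $\epsilon$ is small. It follows that

$$|\hat\alpha^\ell|\le CN,\qquad |\hat\alpha^\ell|\le CNb^\ell/\rho,\qquad |\dot{\hat\alpha}^\ell|\le CN/(\rho\nu_0). \tag{5.4}$$

Consider $\bar h^\ell=h^\ell-\dot{\hat\alpha}^\ell+V_x^\ell\hat\alpha^\ell$. On $[t_j,t_j+d/4]$ its first two terms cancel. Elsewhere either $h^\ell=0$ or $\rho\nu_0\ge1/2$. Hence $|\bar h^\ell|\le CN$.

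Solve (2.2) with right side $\bar h^\ell$ by H4, and call the solution $(\bar\alpha^\ell,\beta)$. Extend the $\bar\alpha^\ell$ to $\bar\alpha$ by Lemma 3.4, and put

$$\alpha=\bar\alpha+\sum_\ell\hat\alpha^\ell\chi^\ell .$$

Outside the windows, $\alpha$ equals $\alpha^\ell=\bar\alpha^\ell+\hat\alpha^\ell$ in the inner tubes. The pair $(\alpha^\ell,\beta)$ solves (2.2) with right side $h^\ell$.

On the support of $\hat\alpha^\ell$ we have $|\chi^\ell_t|+\epsilon^{j-1}|\partial_x^j\chi^\ell|\le C/b^\ell$. So (5.4) gives

$$|\varphi|_{Z,\rho\nu}\le CN. \tag{5.5}$$

(II) *The correction.* Define $\bar w_1$ by (2.3) with $q^\ell_x,p_x$ in place of $q^\ell,p$. Define $\bar w_2$ likewise with $q^\ell_t,p_t$. Let $\vartheta_1(\tau)$ be a cutoff with bounded derivative, equal to $0$ for $|s|\le T-1$ and to $1$ outside the windows. Put

$$v=z+v_0,\qquad v_0=\vartheta_1(\alpha\bar w_1+\beta\bar w_2).$$

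Then $|v|_{X,\rho\nu}\le CN$. By (5.1),

$$\mathcal L(v,\varphi)-g=R:=\mathcal L(v_0,\varphi)+\sum_\ell h^\ell\chi^\ell q^\ell_\zeta .$$

(III) *The remainder.* On a cell that meets a window, $h^\ell=\hat\alpha^\ell=0$. There $\|R\|_{L^r}\le CN$, while $\rho\le e^{-M(T-1)}$.

Now take any other cell, and put $\Theta=\mu+\epsilon+e^{-\sigma T/8K}$. By (5.5), the functions $h^\ell$ and all the quantities in $|\varphi|_Z$ are $O(N/\rho\nu)$ on the cell. We compute in $L^r$ modulo $O(\Theta N/\rho\nu)$.

We may replace $w$ by $\bar w$ and $F$ by $F_0$. In $(\partial_\tau-\mathcal A)v_0$, a derivative falling on $\alpha$ or $\beta$ produces a factor $\epsilon$. By (4.2), what remains of $R$ is

$$\begin{aligned}&\alpha\{(\partial_\tau-F_0'[\bar w])\bar w_1-F_{0x}[\bar w]\}+\beta\{(\partial_\tau-F_0'[\bar w])\bar w_2-F_{0t}[\bar w]\}\\&\qquad-\alpha_t\bar w_\xi-\dot\beta F_0[\bar w]+\mathcal R\alpha+\sum_\ell h^\ell\chi^\ell q_\zeta^\ell.\end{aligned} \tag{5.6}$$

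Outside the inner tubes, $\bar w,\bar w_1,\bar w_2$ differ from $p,p_x,p_t$ by $O(\Theta)$, together with their derivatives. Differentiating $F_0[p]=0$ in $x$ and $t$ shows that both braces are $O(\Theta)$. So are $\bar w_\xi$, $F_0[\bar w]$, $\chi^\ell q^\ell_\zeta$ and the coefficients of $\mathcal R$.

In an inner tube, $\mathcal R\alpha=0$ and $\alpha=\alpha^\ell(t)$. Acting on the profiles, $\partial_\xi=\partial_\zeta$ and $\partial_\tau=-V\partial_\zeta$ up to $O(\Theta)$. Differentiating (2.1) gives

$$Lq_x+F_{0x}[q]=-V_xq_\zeta,\qquad Lq_t+F_{0t}[q]=-V_tq_\zeta .$$

Hence the braces equal $V_xq_\zeta$ and $V_tq_\zeta$, and $F_0[\bar w]=-Vq_\zeta$, all up to $O(\Theta)$. We may evaluate $V,V_x,V_t$ on the edge, since $|\epsilon\zeta q_\zeta|\le C\epsilon$. Thus (5.6) reduces to

$$(V_x\alpha^\ell+V_t\beta-\dot\alpha^\ell+V\dot\beta+h^\ell)\,q_\zeta,$$

which vanishes by (2.2). We have shown that

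$$|R|_{Y,\rho\nu}\le C(\Theta+e^{-M(T-1)})N.$$

Since $C$ does not depend on $T$, this is at most $N/2$ when $\mu_1$ and $\epsilon_0$ are small.

(IV) Repeat the construction with the data $(-R,0)$, and so on. The series converges geometrically for both weights, and its sum solves $\mathcal L\mathbf v=g$. The bound follows from $e^{-4MT}\le\rho\le1$. Under H4⁺, every step has $\alpha(\cdot,0)=0$ and $v_0(0)=0$. □

## 6. OPTIMALITY

Throughout this section there are no vertices and $I=[0,\infty)$.

We use two observations. First, on any network, H4 and H4⁺ persist with $2K$ under small uniform changes of the coefficients of (2.2). To see this, treat the change as a new right side and sum a geometric series. For a slightly displaced network we halve $d$ and continue $p$ by means of $p^\ell_\pm$.

Second, let $\beta=0$, let $|\varphi|_Z$ be small, and put $\hat\eta^\ell=\eta^\ell+\alpha(\eta^\ell,t)$. Then

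$$|\bar w[\eta]\circ\Phi^{-1}-\bar w[\hat\eta]|_X\le C(|\varphi|_Z+\epsilon). \tag{6.1}$$

Indeed, the two stretched variables differ by a factor $1+O(|\varphi|_Z)$, their derivatives and the slow arguments differ by $O(|\varphi|_Z)$, and $q_\zeta$ decays exponentially.

Suppose $\dot\eta^\ell=V^\ell(\eta^\ell,t)$ and H1–H4⁺ hold. The main lemma applied to $\bar w$, together with (2.4) and (6.1), gives a solution of class $O(\epsilon)$ for a nearby network. So solutions of the kind assumed next exist.

**Theorem 6.1.** *Assume H1–H4⁺, with $\mu_0$ and $\epsilon$ small, and let $u$ be a solution of class $\mu_0/2$. There is a structural $c>0$ with the following property. For each $0<\theta\le c\epsilon$ there is a formal approximation $w$ of class $\mu_0$, without jumps, such that $|g|_Y\le C\theta$ and every solution $\hat u$ satisfies $|\hat u-w|_X\ge c\theta/\epsilon$.*

*Proof.* Let $a(t)$ be smooth, equal to $0$ for $t\le1/2$ and to $1$ for $t\ge1$. Put $w(x,t)=u(x-\theta a(t),t)$. Its residual is $-\theta\dot a\,w_\xi+O(\theta)$, and $|w-u|_X\le C\theta/\epsilon$.

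At $t=1$, $|u_\xi|$ is bounded below at some point of each front, and $u_{\xi\xi}$ is bounded. So $|w-u|_\infty\ge c_1\theta/\epsilon$.

Suppose $|\hat u-w|_X<c\theta/\epsilon$. Since $w(0)=u(0)$, we get $|\hat u(0)-u(0)|_{X_0}\le Cc\theta/\epsilon$. Apply (2.7) with $u$ as the formal approximation. It gives $|\hat u-u|_X\le Cc\theta/\epsilon$, which is a contradiction for small $c$. □

**Theorem 6.2.** *Let the network be independent of $\epsilon$, satisfy H1–H3, and obey $\dot\eta^\ell=V^\ell(\eta^\ell,t)$. Put $\lambda^\ell(t)=V_x^\ell(\eta^\ell(t),t)$. The following are equivalent.*

*(i) There are $C,\theta_0>0$ such that, whenever $\epsilon<\theta_0$ and $\sup_\ell|\tilde\eta^\ell-\eta^\ell|_{W^{1,\infty}}<\theta_0$, some solution $u$ and deformation $\varphi=(\alpha,0)$ satisfy*

$$|u\circ\Phi-\bar w[\tilde\eta]|_X+|\varphi|_Z\le C|g|_Y,$$

*where $g$ is the residual of $\bar w[\tilde\eta]$.*

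*(ii) The equations $\dot a=\lambda^\ell a+1$ have solutions that are bounded uniformly in $\ell$ and $t$.*

*(iii) H4 holds for some $K$.*

*Proof.* (ii)⇒(iii). Let $\Lambda(t)=\int_0^t\lambda^\ell$. The function $ae^{-\Lambda}$ is increasing. Let $t^\ell$ be its zero if it has one. Otherwise let $t^\ell=0$ if $a>0$, and $t^\ell=\infty$ if $a<0$. In each case

$$\Big|\int_{t^\ell}^te^{\Lambda(t)-\Lambda(s)}ds\Big|\le|a(t)|.$$

So $\alpha^\ell(t)=\int_{t^\ell}^te^{\Lambda(t)-\Lambda(s)}h^\ell(s)\,ds$ verifies H4.

(iii)⇒(i). Use the main lemma, (2.4) and the persistence of H4.

(i)⇒(ii). Fix $\ell$ and $t_*\ge1$. Below, $C$ is independent of both, while $O(\cdot)$ may depend on $t_*$. Let $a_*$ solve $\dot a=\lambda^\ell a+1$ on $[0,t_*]$, with $a_*=0$ for $t\ge t_*$. Put $\tilde\eta^\ell=\eta^\ell+\theta a_*$, leave the other edges unchanged, and take $\epsilon=\theta^2$. Then

$$\dot{\tilde\eta}^\ell-V^\ell(\tilde\eta^\ell,t)=\theta\,\mathbf 1_{[0,t_*]}+O(\theta^2),$$

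so $|g|_Y\le C\theta$ for small $\theta$. By (i) and (6.1), there are a solution $u$ and a network $\hat\eta$ with $|\hat\eta-\tilde\eta|\le C\theta$ and $|u-\bar w[\hat\eta]|_X\le C\theta$.

Let $\check\eta$ solve the front equations exactly on $[0,t_*]$, with $\check\eta(0)=\hat\eta(0)$. On this finite interval H4⁺ holds automatically. Apply the main lemma there to $\bar w[\check\eta]$ with $u_0=u(0)$. We have $E=O(\theta)$ and $E_\omega=O(\epsilon)$. So $u$ is $O(\theta)$-close to $\bar w[\check\eta]$ after a deformation of size $O(\epsilon)$.

Both descriptions of $u$ locate its layers, the only places where it varies by order one over a length $O(\epsilon)$. Hence $\hat\eta^\ell-\check\eta^\ell=O(\epsilon)$, and

$$|\tilde\eta^\ell-\check\eta^\ell|\le C\theta+O(\theta^2).$$

As $\theta\to0$, a subsequence of $(\tilde\eta^\ell-\check\eta^\ell)/\theta$ converges to a solution of $\dot a=\lambda^\ell a+1$ on $[0,t_*]$ with $|a|\le C$. Letting $t_*\to\infty$ along a subsequence gives (ii). □

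## 7. APPLICATIONS TO MATCHED EXPANSIONS AND COLLISIONS

Consider first the expansions of [10], under the hypotheses of [11, §7], with fronts a fixed distance apart. There are no vertices. Properties (i)–(iv) of that section and periodicity give H2 and H3. Each front converges to a position where $V_x^\ell<0$, which gives H4⁺.

The truncated expansions are of class $o(1)$, and their jump curves are at a distance $\epsilon^b$, $0<b<1$, from the fronts. Lin's norms for the errors dominate ours. So errors $O(\epsilon^{j_2})$ yield an exact solution for **every** $j_2>0$. It is within $O(\epsilon^{j_2})$ of the approximation after deformation, and within $O(\epsilon^{j_2-1})$ without it.

When $j_2>1$, this solution is of class $o(1)$. The next result then gives its behavior as $t\to\infty$.

**Theorem 7.1.** *Assume H1–H4⁺, with no vertices, $I=[0,\infty)$ and $f$ independent of $t$. There is a structural $\gamma>0$ such that, for small $\epsilon$, every solution of class $\mu_0/2$ satisfies $|u_\tau|\le Ce^{-\gamma t}$ for $\tau\ge2$. In particular, $u$ converges exponentially to a stationary solution.*

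*Proof.* Fix $A\ge3$. Let $a(\tau)$ vanish for $\tau\le1$, be linear on $[1,2]$, and equal $\min\{e^{\gamma t},A\}$ for $\tau\ge2$. Put $z=au_\tau$.

Since $u_\tau$ solves the linearized equation, $w=u+\theta z$ has residual $\theta a'u_\tau+O(\theta^2)$. Also $w(0)=u(0)$. For $\tau\le2$ we have $\omega\le C\epsilon$, and for $\tau\ge2$ we have $|a'|\le\gamma\epsilon a$.

Apply (2.6), divide by $\theta$, and let $\theta\to0$. The result is

$$|z|_X\le C+C\gamma|z|_X,$$

with $C$ independent of $A$. Take $\gamma\le1/2C$ and let $A\to\infty$. □

We turn to collisions. Let the network be independent of $\epsilon$ and obey $\dot\eta^\ell=V^\ell(\eta^\ell,t)$. Freeze all coefficients at a vertex $(x_j,t_j)$, and center $(\xi,\tau)$ there. Given phase shifts $\xi_j^\ell$, set

$$\Sigma_j(\xi,\tau)=p_j+\sum_\ell\big[q^\ell(\xi-V^\ell\tau-\xi_j^\ell)-p_-^\ell\big].$$

The sum is over the incoming edges for $\tau\le0$ and over the outgoing edges for $\tau>0$. The constant $p_j$ is the state to the left of the vertex.

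**H 5.** At each vertex, the frozen system $U_\tau=F_0[U]$ has an entire solution $U_j$ with $U_j-\Sigma_j\to0$ as $|\xi|+|\tau|\to\infty$. This convergence, and the bounds on $|U_j|_X$ and $\xi^\ell_j$, are uniform in $j$.

This hypothesis says that the network records the true outcome of each collision in a homogeneous medium. It has to be checked for the system at hand. The annihilating solutions of [19] are an example.

**Theorem 7.2.** *Assume H1–H5. For small $\epsilon$ there are solutions $u_\epsilon$ of (1.1) and deformations with $|\varphi_\epsilon|_Z\to0$ such that:*

*(1) for each $c>0$, $u_\epsilon\to p$ uniformly on $\{\operatorname{dist}((x,t),\mathcal N)\ge c\}$, over the whole interval $I$;*

*(2) $u_\epsilon\big(\Phi_\epsilon(x_j,t_j)+\epsilon(\xi,\tau)\big)\to U_j(\xi,\tau)$ locally uniformly, and uniformly in $j$.*

*Under H4⁺, this holds for any initial data with $|u_\epsilon(0)-\bar w(0)|_{X_0}\to0$.*

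*Proof.* Replace $\eta^\ell$ by $\eta^\ell+\epsilon s^\ell$, where $s^\ell$ is piecewise linear. At a vertex of the edge, $s^\ell=0$. It equals $\xi_j^\ell$ for $T\epsilon/2\le|t-t_j|\le d/4$, and it vanishes at times at least $d/2$ from the vertices of the edge.

This displacement has size $O(\epsilon)$ and Lipschitz constant $O(1/T+\epsilon)$ on $\mathcal N$. For large $T$, the new network therefore satisfies H1–H4 with constants independent of $T$. Its speed defect is $O(1/T+\epsilon)$ everywhere, and $O(\epsilon)$ where $|t-t_j|\ge T\epsilon/2$. Let $\bar w$ be its reference function.

Put $R=\epsilon^{-1/4}$. Let $\chi_j$ be a cutoff equal to $1$ within stretched distance $R$ of the $j$th vertex, and equal to $0$ beyond $2R$. Define

$$w=\sum_j\chi_jU_j+\Big(1-\sum_j\chi_j\Big)\bar w .$$

Then $|w|_X$ is bounded independently of $T$.

On the support of $\chi_j$, the coefficients differ from the frozen ones by $O(\epsilon R)$. For $|\tau|\ge T/2$, the edges differ from the lines $\xi=V^\ell\tau+\xi_j^\ell$ by $O(\epsilon R^2)$. So where $|\tau|\ge T$, and also where $\chi_j<1$, we have on this support

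$$\bar w-\Sigma_j=O\big(\epsilon^{1/2}+e^{-c(|\xi|+|\tau|)}\big),$$

together with derivatives. By parabolic regularity and interpolation, the convergence in H5 also holds with derivatives. Hence $w$ is of class $(\mu_0,T)$ for a fixed large $T$ and all small $\epsilon$.

The residual of $w$ is $O(\epsilon R)$ where $\chi_j=1$. It is $o(1)$ in the transition regions, because $U_j-\bar w\to0$ there. Elsewhere it is $o(1)$ by (2.4). Thus $E\to0$, and (2.5) gives both assertions. □

Finally, H4⁺ is easy to check for binary collisions. Suppose there are finitely many vertices, each with two incoming edges and any number of outgoing ones. Suppose also that each unbounded edge satisfies $\int_s^tV_x^\ell\le K-\sigma(t-s)$ for $s\le t$.

With $a^\ell=\alpha^\ell-V^\ell\beta$, equation (2.2) becomes $\dot a^\ell=V_x^\ell a^\ell+h^\ell$. At a vertex, all incident edges must satisfy

$$a^\ell(t_j)=\alpha_j-V^\ell\beta_j .$$

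The two incoming speeds differ by H1. So the incoming values determine $(\alpha_j,\beta_j)$, and these determine the outgoing values. Start from $a^\ell(0)=0$, solve forward in time, and interpolate the $\beta_j$. This gives H4⁺ for some $K$. In particular, on a finite time interval with binary collisions, H1–H3 and H5 suffice for Theorem 7.2.

Simultaneous collisions at different places are not covered. They would require a time shift that depends on $x$.

## REFERENCES

1. P. W. Bates, K. Lu and C. Zeng, *Approximately invariant manifolds and global dynamics of spike states*, Invent. Math. 174 (2008).
2. W. Ding, X. Liang and L. Xu, *Bistable fronts in periodic media: phase reduction and realization of circle flows*, arXiv:2610.34228.
3. A. Doelman, B. Sandstede, A. Scheel and G. Schneider, *The dynamics of modulated wave trains*, Mem. Amer. Math. Soc. 199 (2009).
4. S.-I. Ei, *The motion of weakly interacting pulses in reaction-diffusion systems*, J. Dynam. Differential Equations 14 (2002).
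5. S. D. Eidel'man, *Parabolic Systems*, North-Holland, 1969.
6. P. C. Fife and L. Hsiao, *The generation and propagation of internal layers*, Nonlinear Anal. 12 (1988).
7. L. M. Graves, *Some mapping theorems*, Duke Math. J. 17 (1950).
8. C. H. S. Hamster and H. J. Hupkes, *Stability of traveling waves for reaction-diffusion equations with multiplicative noise*, SIAM J. Appl. Dyn. Syst. 18 (2019).
9. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.
10. X.-B. Lin, *Asymptotic expansion for layer solutions of a singularly perturbed reaction-diffusion system*, Trans. Amer. Math. Soc. 348 (1996).
11. X.-B. Lin, *Shadowing matching errors for wave-front-like solutions*, arXiv:patt-sol/9604001.
12. X.-B. Lin, *Local and global existence of multiple waves near formal approximations*, arXiv:patt-sol/9601003.
13. X.-B. Lin and S. Schecter, *Stability of concatenated traveling waves*, J. Dynam. Differential Equations 28 (2016).
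14. S. Yu. Pilyugin and S. Tikhomirov, *Lipschitz shadowing implies structural stability*, Nonlinearity 23 (2010).
15. B. Sandstede, *Stability of travelling waves*, Handbook of Dynamical Systems, vol. 2, North-Holland, 2002.
16. A. Scheel and J. D. Wright, *Colliding dissipative pulses—the shooting manifold*, J. Differential Equations 245 (2008).
17. V. A. Solonnikov, *On boundary value problems for linear parabolic systems of differential equations of general form*, Proc. Steklov Inst. Math. 83 (1965).
18. J. D. Wright, *Separating dissipative pulses: the exit manifold*, J. Dynam. Differential Equations 21 (2009).
19. H. Yagisita, *Backward global solutions characterizing annihilation dynamics of travelling fronts*, Publ. Res. Inst. Math. Sci. 39 (2003).
20. S. Zelik and A. Mielke, *Multi-pulse evolution and space-time chaos in dissipative systems*, Mem. Amer. Math. Soc. 198 (2009).
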